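# On the integrable cases of the general modified Emden type equation $\ddot x+(\alpha x+\gamma)\dot x+\beta x^3+\delta x^2+\epsilon x+\zeta=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified Emden type equation (MEE) $\ddot x+\alpha x\dot x+\beta x^3=0$ is integrable by quadratures for all $\alpha$ and $\beta$. In this paper we determine which of its deformations by lower order terms remain so. For every ratio $\alpha^2/\beta$ outside the sequence $49/6,\,121/15,\,225/28,\dots$, we prove that a Liouvillian first integral exists precisely for four families and four isolated equations. The earlier classification left open a set of resonant ratios that is dense in two half-lines. We also show that the list fails at $\alpha^2/\beta=49/6$, where rational first integrals of unbounded degree occur.

## 1. Introduction

The MEE
$$\ddot x+\alpha x\dot x+\beta x^3=0\tag{1}$$
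has been studied since Painlevé, who integrated it for $\alpha^2=9\beta$ and $\alpha^2=-\beta$ [1]. Chandrasekar, Senthilvelan and Lakshmanan [2] integrated it for arbitrary $\alpha,\beta$ and gave time independent Hamiltonians. They transferred these results to a force-free Duffing type oscillator and to certain Lotka–Volterra (LV) systems. All of these models reduce to members of the family
$$\ddot x+f(x)\dot x+g(x)=0,\qquad f=\alpha x+\gamma,\quad g=\beta x^3+\delta x^2+\epsilon x+\zeta,\quad\beta\ne0 .\tag{2}$$
We allow complex coefficients and write $\rho=\alpha^2/\beta$. We call (2) *integrable* if it has a nonconstant first integral $I(x,\dot x)$ that is Liouvillian, that is, built from rational functions by algebraic operations, exponentials and quadratures.

Integrable subfamilies of (2) were found in [3], and the Duffing oscillator was treated in [4]. The closest result to ours is Demina's classification of integrable polynomial Liénard equations [5]. For (2) it is complete when the equation is nonresonant at infinity, which means that $\rho/(\rho-8)$ is not the square of a rational number. The resonant case is left incomplete there. Resonant ratios are dense in $\rho<0$ and in $\rho>8$, and they include both of Painlevé's values. They are difficult because infinitely many Puiseux series can then solve the orbit equation, so counting these series no longer bounds the degree of an invariant curve. The recent works [6, 7] address non-Liouvillian integrals and quadratic invariants.

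Here we settle all ratios except those in the discrete set
$$\mathcal E=\Big\{\frac{(4a-1)^2}{a(2a-1)}:\ a=2,3,\dots\Big\}\subset\Big(8,\frac{49}6\Big].$$
The factorization of invariant curves into Puiseux series, and the condition on the sum of these series, are Demina's [5, 8]. We combine them with a residue count at the equilibria, a holonomy argument and a 3-adic computation. What is new is the completeness of the list at resonant ratios. We claim no priority for the individual equations in it.

Section 2 gives the list, the integrating factors and the Hamiltonians. Section 3 proves completeness. Section 4 relates the result to the LV and Chazy equations, and Section 5 concludes. One coefficient needed in Section 3 is computed in Appendix A.

## 2. Integrable equations and Hamiltonian description

### 2.1 Time independent integrals

Two equations are *equivalent* if they are related by a complex affine change of $x$ and a scaling of $t$. Equivalence preserves $\rho$ and integrability.

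**Theorem 1.** *Let $\rho\notin\mathcal E$. Equation (2) is integrable if and only if it is equivalent to a member of one of the families*

- (F1) $\ddot x+g(x)=0$,
- (F2) $\ddot x+\alpha x\dot x+\beta x^3+\epsilon x=0$,
- (F3) $\ddot x+(\alpha x+\gamma)\dot x+\beta x^3+\frac{\alpha\gamma}3x^2+\frac{2\gamma^2}9x=0$,
- (F4) $\ddot x+3x\dot x+x^3+\epsilon x+\zeta=0$,

*or to one of the equations*

- (S1) $\ddot x+(x-5)\dot x-x(x+1)(x-6)=0$, *with* $\rho=-1$,
- (S2) $\ddot x+(5x-3)\dot x+(2x-1)(x-3)(x+1)=0$, *with* $\rho=25/2$,
- (S3) $\ddot x+5x\dot x+2x^3=1$, *with* $\rho=25/2$,
- (S4) $\ddot x+x\dot x-10x^3=1$, *with* $\rho=-1/10$.

Family (F2) is the Chiellini case, (F3) is the Duffing type oscillator of [2], and (F4) is linearized by $x=\dot u/u$.

Put $y=\dot x$ and $X=y\partial_x-(fy+g)\partial_y$. A nonconstant polynomial $F$ is a *Darboux polynomial* with *cofactor* $K$ if $XF=KF$ with $K$ a polynomial. By the theorem of Singer and Christopher [9, 10], (2) is integrable if and only if $XM=fM$ has a solution
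$$M=\exp(R)\prod_jF_j^{d_j}.\tag{3}$$
Here the $F_j$ are irreducible Darboux polynomials, $d_j\in\mathbb C$, and $R$ is a rational function whose denominator is a constant or a Darboux polynomial.

The following integrating factors prove sufficiency in Theorem 1. Let $c_1,c_2$ be the roots of $2c^2+\alpha c+\beta=0$.

- **(F1)** $M=1$.
- **(F2)** $F=y-c_1(x^2+\epsilon/\beta)$ has cofactor $2c_2x$, and $M=F^{\alpha/(2c_2)}$.
- **(F3)** $F_i=y-c_ix^2+\gamma x/3$ has cofactor $2c_{3-i}x-2\gamma/3$. For $\rho\neq8$, take $M=F_1^{d_1}F_2^{d_2}$ with $d_i=\frac{c_i}{2(c_i-c_{3-i})}-1$. For $\rho=8$, scale to $\alpha=4$, $\beta=2$ and take $M=F_1^{-3/2}\exp(x^2/(2F_1))$.
- **(F4)** For the three roots $s_j$ of $s^3+\epsilon s+\zeta$, the polynomial $F_j=y+x^2+s_jx+s_j^2+\epsilon$ has cofactor $s_j-x$, and $M=1/(F_1F_2F_3)$.
- **(S1)** $U=\frac16\big(y+(x+1)(x-6)\big)$ has cofactor $x$, and $G=(xU-2U-2)^2-4(U+1)^3$ has cofactor $6$. So $M=UG^{-5/6}$.
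- **(S2)** $B=y+\frac12(x-3)(x+1)$ has cofactor $2-4x$, and $G=B^2+3(x^2-3)B+\frac94(x+1)^3(x-3)$ has cofactor $4-2x$. So $M=B^{-7/6}G^{-1/6}$.
- **(S3)** With $A=y+2x^2$, the polynomials $F=A^2-2x$ and $G=A^3-3xA+1$ have cofactors $-2x$ and $-3x$. So $M=F^{-5/2}$, and $F^3/G^2$ is a rational first integral.
- **(S4)** $F=(y-2x^2)^2(2y+5x^2)-6x(y-2x^2)+1$ has cofactor $-6x$, and $M=F^{-1/6}$.

### 2.2 Hamiltonian description

The form $\Omega=M(\dot x\,dy-\dot y\,dx)$ is closed. Define locally $H=\int\Omega$ and $p=\int M\,dy$. Then $dH=\dot x\,dp-\dot p\,dx$, so $(x,p)$ are canonical variables with time independent Hamiltonian $H$. One more quadrature gives $t$.

Conversely, a time independent Hamiltonian is a first integral. For $\rho\notin\mathcal E$, Theorem 1 therefore also lists all equations (2) with a time independent Hamiltonian that is Liouvillian in $(x,\dot x)$.

## 3. Completeness of the list

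Throughout this section (2) is integrable and $\rho\notin\mathcal E$. Expansions in $x$ are taken at $x=\infty$.

### 3.1 Invariant curves and equilibria

Let $F$ be an irreducible Darboux polynomial of degree $n$ in $y$. Comparing the highest powers of $y$ in $XF=KF$ shows that its leading coefficient is constant. Thus we may write $F=\prod_{j=1}^n(y-y_j(x))$, where the $y_j$ are distinct Puiseux solutions of
$$yy'+fy+g=0 .\tag{4}$$
Since $X(y-y_j)=-(f+y_j')(y-y_j)$, we have
$$K=-nf-\Big(\sum_j y_j\Big)',\qquad\text{and }\sum_j y_j\text{ is a polynomial.}\tag{5}$$

Every Puiseux solution of (4) begins with $c_1x^2$ or $c_2x^2$. Two solutions satisfy $(y_1-y_2)'=g\,(y_1-y_2)/(y_1y_2)$. Hence distinct solutions with the same leading term $cx^2$ first differ at the power
$$x^{s},\qquad s=\beta/c^2,\tag{6}$$
and this requires $s$ to be rational and less than $2$.

Next let $g(x_0)=0$. The eigenvalues $\lambda,\mu$ at $(x_0,0)$ satisfy $\lambda+\mu=-f(x_0)$ and $\lambda\mu=g'(x_0)$. If $F(x_0,0)\ne0$, then $K(x_0)=0$. The same holds if $\lambda=\mu=0$, because the lowest order part of $F$ is then an eigenvector of a nilpotent operator.

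In all other cases $K(x_0)$ is a sum of contributions from the branches of $F=0$ at the point. The local normal forms [11] give two alternatives.

- **(i)** The point is a linearizable node with $\lambda=p_1\theta$ and $\mu=p_2\theta$, where $p_1,p_2$ are coprime positive integers. Two invariant branches contribute $\lambda$ and $\mu$, and every other one contributes $p_1p_2\theta$. There is a local meromorphic first integral.
- **(ii)** There are at most two invariant formal branches, contributing $\lambda$ and $\mu$ respectively. If $\lambda/\mu$ is a positive rational number, there is only one.

At a simple zero of $g$ the residue of $f^2/g$ is the Baum–Bott index $(\lambda+\mu)^2/(\lambda\mu)$. By the residue theorem,
$$\sum_{g(x_0)=0}\operatorname{Res}_{x_0}\frac{f^2}{g}=\rho .\tag{7}$$

**Lemma 1.** *Suppose $K=-Nf$ with $N>1$, and let $g(x_0)=0\ne f(x_0)$. Then $x_0$ is a simple zero of $g$, and the residue there is either at least $4$ or equal to $-1/(N(N-1))$.*

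*Proof.* In case (i) the residue is at least $4$. In case (ii), $N(\lambda+\mu)$ is neither $0$ nor $\lambda+\mu$, so it is an eigenvalue, say $\lambda$. Then $\mu=(1/N-1)\lambda$. ∎

### 3.2 Normal form for $\rho\ne8,9$

Choose $\sigma$ with $\sigma^2=\rho/(\rho-8)$, and put
$$\nu_1=\frac{1+\sigma}4,\qquad\nu_2=\frac{1-\sigma}4 .$$
Neither number is zero. Neither is a positive integer, since $\nu_i=a$ gives $\rho=(4a-1)^2/(a(2a-1))$, which is $9$ or lies in $\mathcal E$.

Scale $x$ so that $\alpha=2\sigma$ and $\beta=-8\nu_1\nu_2$. The quantity $3\beta\gamma-\alpha\delta$ is invariant under translation of $x$. Write it as $(9-\sigma^2)\kappa/4$, and translate so that $\delta=-\sigma\kappa$ and $\gamma=-3\kappa/2$. For suitable constants $h$, $r_1$ and $r_2=r_1+\kappa h$, we then have, for $i=1,2$,
$$f=-K_i-q_i',\qquad g=K_iq_i-r_i,$$
where
$$\begin{aligned}q_1&=-2\nu_1(x^2+h)+\tfrac\kappa2x,&K_1&=4\nu_2x+\kappa,\\ q_2&=2\nu_2(x^2+h)+\tfrac\kappa2x,&K_2&=-4\nu_1x+\kappa .\end{aligned}$$
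With $A=y-q_1$ and $B=y-q_2$,
$$XA=K_1A+r_1,\qquad XB=K_2B+r_2,\qquad f=(\nu_1-1)K_1+(\nu_2-1)K_2 .\tag{8}$$
The case $\kappa=r_1=0$ is (F2), and $h=r_1=0$ is (F3). The substitution $x\to-x$ interchanges the indices $1$ and $2$.

A Puiseux solution is of the *$i$th kind* if it has the leading term of $q_i$. Substituting $Y_1=q_1+\sum_{j\ge1}A_jx^{-j}$ and $Y_2=q_2+\sum_{j\ge1}B_jx^{-j}$ into (4) gives
$$\begin{aligned}2((j+2)\nu_1-1)A_j&=\tfrac{j+1}2\kappa A_{j-1}-2\nu_1(j-2)hA_{j-2}+\tfrac{j-2}2\sum_{i+l=j-2}A_iA_l+r_1\delta_{j1},\\ -2((j+2)\nu_2-1)B_j&=\tfrac{j+1}2\kappa B_{j-1}+2\nu_2(j-2)hB_{j-2}+\tfrac{j-2}2\sum_{i+l=j-2}B_iB_l+r_2\delta_{j1}.\end{aligned}\tag{9}$$
Here $\delta_{j1}$ is the Kronecker symbol, and coefficients with index at most $0$ vanish. Whenever the denominators are nonzero,
$$A_1=\frac{2r_1}{3\sigma-1},\quad B_1=\frac{2r_2}{3\sigma+1},\quad A_3=\frac{3\kappa^2/\sigma-(1+\sigma)h}{5\sigma+1}A_1,\quad B_3=\frac{3\kappa^2/\sigma+(1-\sigma)h}{5\sigma-1}B_1 .\tag{10}$$

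Let $k_i$ be the denominator of $\nu_i$ if $\nu_i$ is a positive rational number, and let $k_i=\infty$ otherwise. Then $k_i\ge2$. The exponent in (6) is $2-1/\nu_i$, so there are three possibilities.

- If $k_i=\infty$, then $Y_i$ is the only solution of the $i$th kind.
- If $\nu_i=1/k_i$, then $k_i\ge3$. Solutions of the $i$th kind are Laurent series obeying (9). They exist only if the right side of (9) vanishes at $j=k_i-2$.
- If $\nu_i=a/k_i$ with $a\ge2$, the solutions of the $i$th kind are
$$y=Y_i+\sum_{l\ge1}c^l\,x^{2-l/\nu_i}\varphi_l(1/x),\qquad c\in\mathbb C,\quad\varphi_1(0)=1 .\tag{11}$$

In (11) the $\varphi_l$ are power series. Their coefficients are found recursively, because the $j$th coefficient of $\varphi_l$ enters multiplied by a nonzero constant times $j+(l-1)/\nu_i$. This coefficient is a polynomial of weight $j$ in $\kappa,h,r_1$, which have weights $1,2,3$. By (6), there are no other solutions.

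Say that $F$ has *type* $(n_1,n_2)$ if it has $n_i$ roots of the $i$th kind. The sum of the roots of one kind is a Laurent series, so the terms of (11) with $a\nmid l$ cancel in it. From (5) we obtain three consequences.

**(a)** The cofactor of $F$ is $n_1K_1+n_2K_2$.

**(b)** Suppose $k_i\ge4$ whenever $n_i>0$. Then $n_1A_1+n_2B_1=0$, where a term with $n_i=0$ is omitted. If $\kappa=0$, the value $k_i=2$ is also allowed, since the coefficient of $1/x$ in $\varphi_a$ is a multiple of $\kappa$.

**(c)** If $\nu_1=a/3$ with $a\ge2$, then for some constant $C$
$$n_1(Y_1-q_1)+n_2(Y_2-q_2)=Cx^{-1}\varphi_a(1/x)+O(x^{-4}).$$

To use (c) we need the following lemma, proved in Appendix A.

**Lemma 2.** *Let $\nu_1=a/3$ with $a\ge2$ and $3\nmid a$. Then $\varphi_a(0)\ne0$, and the coefficient of $x^{-2}$ in $\varphi_a(1/x)/\varphi_a(0)$ is*
$$-\frac h2+\frac{3\kappa^2}8\Big(\frac1{\sigma^2}+\frac{V}{\nu_1^2}\Big),$$
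*where $V$ depends only on $a$ and is nonzero.*

### 3.3 Case 1: $\rho\ne8,9$ and $\kappa\ne0$

In the coordinates $x$ and $v=A/x^2$ the system reads
$$\dot x=(v-2\nu_1)x^2+\tfrac\kappa2x-2\nu_1h,\qquad\dot v=2v(1-v)x+4\nu_1hv\,x^{-1}+r_1x^{-2}.\tag{12}$$
Consequently
$$X(x^{-j}\psi(v))=x^{1-j}\mathcal L_j\psi-\tfrac{j\kappa}2x^{-j}\psi+O(x^{-j-1}),\qquad\mathcal L_j=2v(1-v)\frac d{dv}-j(v-2\nu_1).$$

The equation $\mathcal L_1\psi=\text{const}$ has no nonzero rational solution. Indeed, a pole could only lie at $0$ or $1$ and would have order $\nu_1$ or $\nu_2$. Moreover, $\mathcal L_1$ raises the degree of every nonzero polynomial.

**Lemma 3.** *If $R$ is rational and $XR$ is a polynomial in $x$ of degree at most one, then $R$ is constant.*

*Proof.* Otherwise, after subtracting a constant, $R=x^wR_0(v)+x^{w-1}R_1(v)+\cdots$ with nonconstant leading term.

If $w=0$, then $v(1-v)R_0'$ is constant, so the rational function $R_0$ is constant, a contradiction. If $w=-1$, then $\mathcal L_1R_0$ is constant, which is impossible.

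For other $w$ we get $\mathcal L_{-w}R_0=0$, so $R_0\propto v^{w\nu_1}(1-v)^{w\nu_2}$, and $w$ is even. The coefficient of $x^w$ in $XR$ must then vanish too. This gives $\mathcal L_1(R_1/R_0)=-w\kappa/2\neq0$, which is again impossible. ∎

By (a) and Lemma 3, $R$ in (3) is constant, and there is no rational first integral. An integer relation among types would produce such an integral. So there are at most two irreducible Darboux polynomials, and their types are linearly independent. Since $K_1$ and $K_2$ are independent, (8) gives
$$\sum_jd_j\,(n_{1j},n_{2j})=(\nu_1-1,\ \nu_2-1).\tag{13}$$

**One invariant curve.** By (13), $\nu_i=1-3n_i/(2n)$ and $K=-\frac{2n}3f$. As $\nu_i\ne1$, both $n_i$ are positive, so $n\ge2$. A negative $\nu_i$ would force $n_i=1$ and $n<3/2$. Hence $|\sigma|<1$, and $\sigma=3(n_2-n_1)/n$.

Suppose $\sigma\ne0$. Then $\rho=-8\sigma^2/(1-\sigma^2)<-72/n^2$. A common zero of $f$ and $g$ is at most a double zero of $g$, since a triple one would give $\kappa=0$. Its residue in (7) is therefore $0$. By Lemma 1, every other residue is at least $-9/(2n(2n-3))\ge-9/n^2$. Thus $\rho\ge-27/n^2$, a contradiction.

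Suppose $\sigma=0$. Then $n$ is even, $f=-3\kappa/2$, and three nonzero residues add up to $0$. Lemma 1 forces $n=2$ and two residues equal to $-9/4$. So $g'=-\kappa^2$ at two zeros of $g=-\frac12x^3+\epsilon x+\zeta$. These zeros are opposite, and the third is $0$. Hence $g=-\frac12x^3+\frac12\kappa^2x$, which is (F3).

**Two invariant curves.** If $k_1,k_2\ge4$, then (b), applied to both curves, gives $A_1=B_1=0$. Thus $r_1=r_2=h=0$, which is (F3). By symmetry we may now assume $k_1\in\{2,3\}$.

First let $\nu_1=1/3$ and $\nu_2=1/6$. Solutions of both kinds exist, because the types are independent. The first line of (9) at $j=1$ gives $r_1=0$. The second line gives
$$B_1=\kappa h,\qquad B_2=\tfrac94\kappa B_1,\qquad B_3=(\tfrac{27}2\kappa^2+h)B_1,$$
and at $j=4$ it requires
$$0=\tfrac52\kappa B_3+\tfrac23hB_2+B_1^2=5\kappa^2h\big(\tfrac{27}4\kappa^2+h\big).$$
The root $h=0$ is (F3). For the other root, scale to $\kappa=2$ and replace $x$ by $\frac32(x-2)$. This gives (S1).

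In all remaining cases $\nu_2<0$, so $Y_2$ is the only solution of the second kind. The two polynomials are then $F$, of type $(n-1,1)$, and $G$, of type $(m,0)$. Their cofactors are $K_F=(n-1)K_1+K_2$ and $K_G=mK_1$. By (13),
$$M=F^{\nu_2-1}G^d,\qquad md=\nu_1-1+(n-1)(1-\nu_2).\tag{14}$$
We proceed in four steps.

*Step 1: $r_1=0$ gives (F3).* Let $x_0=-\kappa/(4\nu_2)$ be the zero of $K_1$. Then $g(x_0)=0$, $K_F(x_0)=-2x_0\ne0$, and by (8)
$$\lambda+\mu=(1-\nu_2)K_F(x_0).$$
It follows that $K_F(x_0)$ is an eigenvalue. In case (ii) this is immediate. In case (i), $K_F(x_0)/\theta<p_1+p_2$, and $p_1p_2<p_1+p_2$ holds only if $p_1$ or $p_2$ equals $1$. So $K_F(x_0)/\theta$ is $p_1$ or $p_2$.

The eigenvalues are therefore $-2x_0$ and $2\nu_2x_0$. Their product must equal $g'(x_0)=4\nu_2q_1(x_0)=-4\nu_2(x_0^2+2\nu_1h)$. Hence $h=0$.

From now on $r_1\ne0$. Since $g=K_1q_1-r_1$, the cofactor $K_G$ is nonzero at every equilibrium. In particular, $G$ vanishes at every equilibrium.

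*Step 2: $k_1=2$ is impossible.* Here $\nu_2=-b$ with $b$ a positive integer, and $d$ is a positive rational number.

In the coordinates $(1/x,v)$, the field $X/x$ has two singular points with $1/x=0$ and $v$ finite. The point $P_1$, at $v=0$, has eigenvalues $2b+1$ and $2$. It is a nonresonant node, hence of type (i). The point $P_2$, at $v=1$, has eigenvalues $2b$ and $-2$. Roots of the first kind tend to $P_1$, and $Y_2$ tends to $P_2$.

By (8), $X\log(MA^{1-\nu_1}B^{1-\nu_2})=O(x^{-2})$. The coefficient of $1/x$ in this logarithm is rational and is annihilated by $\mathcal L_1$, so it vanishes. Using (12), we get on a small circle around $v=1$
$$\Omega=v^{b-1/2}(v-1)^{-b-1}\Big\{\big[(v-2\nu_1)x+\tfrac\kappa2+O(x^{-1})\big]dv-\big[2v(1-v)+O(x^{-2})\big]dx\Big\}.$$
This closed form is meromorphic near $P_2$. The coefficient of $x\,dv$ is the derivative of $2v^{b+1/2}(v-1)^{-b}$. Letting $x\to\infty$ in the two periods, we find that the residue of $\Omega$ is $0$ along $1/x=0$, and is
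$$\frac\kappa2\binom{b-1/2}{b}\ne0\qquad\text{along }F=0 .$$

Consider the holonomy group of the leaf formed by $F=0$ with the equilibria removed. Each element multiplies the restriction of $\Omega$ to a transversal by a constant. Because the residue is nonzero, that constant is $1$.

The restricted form has a pole of order $b+1\ge2$, so it is $(u^{-b-1}+c_0u^{-1})du$ in a suitable coordinate $u$. Its symmetries are generated by the rotations of order dividing $b$ and by the flow of the dual vector field. The holonomy group is therefore abelian. Hence the product of the holonomies around all punctures of the leaf is the identity.

Every equilibrium on $F=0$ is of type (i). To see this, note that $G$ also vanishes there. In case (ii) we would have $K_F=\lambda$ and $K_G=\mu\ne0$ at the point, and (14) would give $b\lambda=(1+d)\mu$. Then $\lambda/\mu$ would be a positive rational number with two branches present, contrary to (ii).

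Thus the holonomy has finite order at all finite punctures and at those over $P_1$. It must then have finite order, say $N$, at the one remaining puncture $P_2$. Traversing a small loop around this puncture $N$ times, we can lift it to a closed loop in a nearby orbit. By the eigenvalues at $P_2$, the lifted loop winds $-N/b\neq0$ times around $F=0$. So $\Omega$ has a nonzero period on it. This is impossible, since $\Omega$ vanishes on orbits.

*Step 3: $k_1=3$ and $r_2=0$ give (S2).* Now $X=(B+q_2)\partial_x+K_2B\partial_B$. Write $G=G_0(x)+G_1(x)B+\cdots$ and $\psi=G_1/G_0$. The two lowest orders in $B$ give
$$q_2G_0'=mK_1G_0,\qquad q_2\psi'+K_2\psi=-mK_1/q_2 .\tag{15}$$
Also $\psi=\sum_j(q_2-y_j)^{-1}\sim m/x^2$.

The zeros of $q_2$ are equilibria, so $K_1=q_2'+\kappa/2$ does not vanish there. By the first equation in (15), these zeros $x_\pm$ are simple and $K_1/q_2'$ is positive at both. Write $K_1(x_\pm)/q_2'(x_\pm)=1\pm z$, where $z=\kappa/(2q_2'(x_+))$. Then $0<|z|<1$, and
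$$\eta_\pm:=\frac{K_2(x_\pm)}{q_2'(x_\pm)}=\frac{2\nu_1\pm2(\nu_1-1)z}{2\nu_1-1}.$$

If $\psi$ had at most simple poles, it would equal $2\nu_2m/q_2$. The second equation in (15) would then give $\nu_2=-1$, which is false. So $\psi$ has a pole of order at least $2$ at $x_+$ or $x_-$, and by (15) this order equals $\eta_+$ or $\eta_-$ respectively.

For $\nu_1>1$ we have $\eta_\pm<2$. Hence $\nu_1=2/3$ and $\eta_\pm=4\mp2z$, so $z=\pm1/2$. The discriminant $\kappa^2/4-4h/9$ of $q_2$ thus equals $\kappa^2$, and $h=-27\kappa^2/16$. Scaling to $\kappa=4$ and replacing $(x,t)$ by $(3x,t/2)$ gives (S2).

*Step 4: $k_1=3$ and $r_1r_2\ne0$ is impossible.* Apply (c) first to $G$ and then to $F$. Both $Y_1-q_1$ and $Y_2-q_2$ are nonzero multiples of $x^{-1}\varphi_a$ modulo $x^{-4}$. So $A_3/A_1$ and $B_3/B_1$ both equal the coefficient in Lemma 2.

By (10), $A_3/A_1=B_3/B_1$ gives $h=-3\kappa^2/(4\sigma^2)$, and the common value is then $-h$. Comparing with Lemma 2 yields $V=0$, a contradiction. This completes Case 1.

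### 3.4 Case 2: $\rho\ne8,9$ and $\kappa=0$

Here $f=2\sigma x$ and $g=\beta x(x^2+h)-r$, with $r=r_1=r_2$. If $\sigma=0$ we have (F1), and if $r=0$ we have (F2). Assume $r\sigma\ne0$, so that $f$ is nonzero at every equilibrium.

No polynomial $R$ satisfies $XR=f$, since $XR$ vanishes at equilibria. By (3) there is an irreducible Darboux polynomial, say of type $(n_1,n_2)$. By (a), its cofactor is $-Nf$ with
$$N=\frac n2+\frac{n_2-n_1}{2\sigma}.$$

Suppose first that neither $k_1$ nor $k_2$ is $3$. Then (b) and (10) give $\sigma=(n_2-n_1)/(3n)$. Hence $N=2n$ and $-1\le\rho<0$. By Lemma 1 and (7), all three residues equal $-1/(2n(2n-1))$. With $j=|n_2-n_1|\ge1$, equation (7) becomes
$$j^2(32n^2-16n+3)=27n^2 .$$
The bracket exceeds $16n^2$, so $j=1$. It follows that $n=3$ and $\rho=-1/10$. The residue at $x_0$ is $\rho x_0^2/(3x_0^2+h)$, and it equals $\rho/3$. Thus $h=0$, and we obtain (S4).

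By symmetry it remains to treat $k_1=3$. If $\nu_1=1/3$, then $r\ne0$ forces $n_1=0$ by (9). Then (b) gives $B_1=0$, a contradiction.

If $\nu_1=a/3$ with $a\ge2$, then (c), Lemma 2 and (10) give
$$rh\Big(\frac{n_1}{5\sigma+1}+\frac{n_2}{5\sigma-1}\Big)=0 .$$
Since $\sigma>1$, we get $h=0$. For $a=2$ this is (S3).

For $a\ge4$ we have $\sigma>3$, and each residue equals $\rho/3\in(0,4)$. So $\lambda/\mu$ is not real. As $N>0$, alternative (ii) forces $N=1$, that is,
$$(\sigma-1)n_1+(\sigma+1)n_2=2\sigma .$$
Since $n_2\le1$ and $2<2\sigma/(\sigma-1)<3$, we get $n_1=n_2=1$. A single root of the first kind is a Laurent series, hence equals $Y_1$. Then (5) gives $A_1+B_1=0$, whereas (10) gives $A_1+B_1=12\sigma r/(9\sigma^2-1)\ne0$. So $a\ge4$ does not occur.

### 3.5 Case 3: $\rho=9$

Normalize to $f=3x$ and $\beta=1$. If $\delta=0$ we have (F4), so assume $\delta\ne0$.

By (6), a solution of (4) beginning with $-x^2$ would be a Laurent series, and the coefficient of $x^2$ in (4) would give $\delta=0$. The solution beginning with $-x^2/2$ is unique. So the only possible irreducible Darboux polynomial is $y-q(x)$, with $q=-x^2/2+\cdots$.

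Put $v=1+y/x^2$. Then
$$X(x^w\psi)=x^{w+1}\big[v(1-2v)\psi'+w(v-1)\psi\big]-\delta x^w\psi'+\cdots.$$
Suppose $R$ is nonconstant, and expand it as in Lemma 3. Its coefficients can have poles only at $v=1/2$. The value $w=0$ is excluded as before. So is $w=-1$, since the bracket then preserves a pole at $1/2$ and raises the degree of a polynomial.

Hence $R_0\propto v^w(1-2v)^{-w/2}$, with $w\ge2$ even. The next order is
$$v(1-2v)R_1'+(w-1)(v-1)R_1=\delta R_0' .$$
This forces $R_1=O(v^{w-1})$ at $v=0$, and the coefficient of $v^{w-1}$ then gives $\delta w=0$, a contradiction.

So $R$ is constant, and $f$ is proportional to the cofactor $-f-q'$. This gives $q'=-x$ and $g=-2xq$. Thus $\delta=0$, again a contradiction.

### 3.6 Case 4: $\rho=8$

Normalize to $\alpha=4$ and $\beta=2$. By (6) the Puiseux solution is unique. The only possible irreducible Darboux polynomial is therefore $A=y-q$ with $q=-x^2+\cdots$. Its cofactor is $K=-f-q'$, and then $g=Kq$.

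If $R$ is constant, then $f\propto K$. This gives $K=q'$, which is (F2) after a translation.

Otherwise put $v=1+y/x^2$, so that
$$X(x^w\psi)=x^{w+1}\big[-2v^2\psi'+w(v-1)\psi\big]+\cdots.$$
For $w\ne0$ the bracket preserves the order of $\psi$ at $v=0$, so it cannot vanish. For $w=-1$ it cannot be constant either, because $\psi$ would have to be a polynomial and its degree would be raised. So $w=0$, and $R_0$ is a nonconstant linear function of $1/v$.

Hence $A$ is a Darboux polynomial and $R=\sum_{i=0}^jP_i(x)A^{-i}$, with $\deg P_i<2i$ for $i\ge2$. The highest pole gives $qP_j'=jKP_j$, so $\deg P_j=2j$ and $j=1$.

If the quadratic $P_1$ has distinct zeros, then $P_1\propto q$ and $K=q'$, which is (F2). If it has a double zero, move that zero to the origin. Then $q=-x(x-x_1)$ and $K=-2(x-x_1)$, which is (F3) with $\gamma=-3x_1$. This completes the proof of Theorem 1. ∎

## 4. Connection to two other nonlinear models

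### 4.1 Two dimensional Lotka–Volterra equation

Suppose $y-q(x)$ is a Darboux polynomial with cofactor $K$, and write $q=(x-x_0)\,l(x)$. With $u=(y-q)/(x-x_0)$, equation (2) becomes the LV system
$$\dot x=(x-x_0)(l+u),\qquad\dot u=u(K-l-u).$$
The LV systems integrated in [2] correspond to (F3). Equations (S1) and (S2) also have invariant parabolas, so they fall under Moulin Ollagnier's classification of Liouvillian integrable LV systems [12]. For (S1), the function $U$ of Section 2.1 satisfies $\ddot U-5\dot U=6U(U+1)$, the integrable travelling wave equation of Ablowitz and Zeppetella [13].

Theorem 1 does not assume an invariant parabola. Equations (S3) and (S4) have none, since $r\ne0$ for them.

### 4.2 Generalized Chazy equation

The hypothesis $\rho\notin\mathcal E$ cannot be dropped. The following equation has $\rho=49/6$:
$$\ddot x-(7x+5)\dot x+6x(1+x)^2=6\chi x^2,\qquad\chi=\frac4{1-36\ell^2}.\tag{16}$$
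It is a quotient by scaling of the generalized Chazy equation. The reduction below is the classical hypergeometric one [14, 15], written in Liénard coordinates.

**Proposition 2.** *Let $\ell=j/k>1$ be in lowest terms, with $k\in\{2,3,4,5\}$. Then (16) has a rational first integral, whose degree tends to infinity with $j$. Infinitely many of these equations are pairwise inequivalent and lie outside the list of Theorem 1.*

*Proof.* Put $Z=x(1+x)-\dot x/2$, so that $\dot Z=3(1+x)Z-3\chi x^2$. The birational change $\xi=\chi x^3/Z^2$, $u=x/Z$ gives
$$6\xi(1-\xi)\frac{du}{d\xi}=u^2+(2-3\xi)u+\frac\xi\chi .$$
With $u=-6\xi(1-\xi)\psi'/\psi$, this becomes
$$\xi(1-\xi)\psi''+\Big(\frac23-\frac32\xi\Big)\psi'+\frac{\psi}{36\chi(1-\xi)}=0 .$$
The exponent differences at $0,1,\infty$ are $1/3,\ \ell,\ 1/2$. By Schwarz's list [16], the projective monodromy group is finite for the stated $\ell$. All orbits are then algebraic, so a rational first integral exists.

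The equilibrium $x=s=(1+6\ell)/(1-6\ell)$ has eigenvalues $s-1$ and $6(s+1)$, with ratio $j/k$. It is a linearizable node, so a general orbit through it has a branch of the form $u_1^k=cu_2^j$. By the genus formula, the degree $D$ of that orbit satisfies $(D-1)(D-2)\ge(j-1)(k-1)$.

Eigenvalue ratios are invariants, so there are infinitely many equivalence classes. None belongs to (F2), because $3\beta\gamma-\alpha\delta=-6(1+7\chi)$ vanishes only for $\ell^2=29/36$. Finally, (F3) with $\gamma\ne0$ and fixed $\rho$ is a single class. ∎

## 5. Conclusions

We have classified the Liouvillian integrable equations (2) for every $\alpha^2/\beta\notin\mathcal E$. For real coefficients this covers the whole of the ranges $\alpha^2/\beta\le8$ and $\alpha^2/\beta>49/6$. Apart from four families, exactly four isolated equations occur, and each listed equation has a time independent Hamiltonian given by quadratures.

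We have not classified the equations with $\alpha^2/\beta\in\mathcal E$. At the first value, $49/6$, infinitely many further integrable equations exist. Whether any exist at $121/15,\,225/28,\dots$ remains open.

## Appendix A. Proof of Lemma 2

Write $\nu=\nu_1=a/3$. By weight, the required coefficient is a linear combination of $h$ and $\kappa^2$, so we compute the two terms separately. We use $[v^n]$ for the coefficient of $v^n$ and $(s)_n$ for the rising factorial.

For $\kappa=r_1=0$, the parameter in (11) is the first integral $c=A(x^2+h-A)^{\nu_2/\nu}$. Lagrange inversion gives
$$[c^a]A=\frac1a[A^{a-1}](x^2+h-A)^{a-3/2}=\frac{(-1)^{a-1}}a\binom{a-3/2}{a-1}(x^2+h)^{-1/2}.$$
This proves $\varphi_a(0)\ne0$ and gives the term $-h/2$.

For $h=r_1=0$, system (12) gives the linear equation $2v(1-v)\,dx/dv=(v-2\nu)x+\kappa/2$. Solving it, we find
$$c=v(1-v)^{\nu_2/\nu}\Big(x-\frac\kappa{4\nu}T(v)\Big)^{1/\nu},\qquad T(v)=\sum_{n\ge0}\frac{(1/2)_n}{(\nu+1)_n}v^n .$$
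Define the linear functional
$$\langle\psi\rangle=\frac{[v^{a-1}]\,(1-v)^{a-3/2}\psi}{[v^{a-1}]\,(1-v)^{a-3/2}},\qquad\text{so that}\quad\langle v^n\rangle=\frac{(1-a)_n}{(1/2)_n}.$$
Lagrange inversion now gives
$$\frac{\varphi_a(1/x)}{\varphi_a(0)}=\Big\langle\Big(1-\frac{\kappa T}{4\nu x}\Big)^{-3}\Big\rangle,$$
whose coefficient of $x^{-2}$ is $3\kappa^2\langle T^2\rangle/(8\nu^2)$. The Chu–Vandermonde sum gives $\langle T\rangle=\nu/(\nu+a-1)=\nu/\sigma$. The formula of Lemma 2 therefore holds with
$$V=\langle T^2\rangle-\langle T\rangle^2=\sum_{i,j=1}^{a-1}\frac{(1-a)_i\big[(\frac12)_j(1-a+i)_j-(1-a)_j(\frac12+i)_j\big]}{(\frac12+i)_j\,(\nu+1)_i\,(\nu+1)_j}.$$

It remains to show that $V\ne0$. Let $\operatorname{ord}$ denote the 3-adic valuation. The term with $i=j=1$ is $3(1-a)(2a-1)/(a+3)^2$. After division by $(1-a)(2a-1)$, it has valuation $1$.

Now take a term with $n=i+j\ge3$. Its numerator is a polynomial in $a$ over $\mathbb Z[1/2]$ that vanishes at $a=1$ and at $a=1/2$. So it is $(1-a)(2a-1)$ times a 3-adic integer. Since $3\nmid a$, the product $(\nu+1)_i(\nu+1)_j$ has valuation $-n$. Also
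$$\operatorname{ord}(\tfrac12+i)_j\le\operatorname{ord}(\tfrac12)_n=\operatorname{ord}(2n)!-\operatorname{ord}n!\le(n-1)-1 .$$
After division by $(1-a)(2a-1)$, this term has valuation at least $2$. Hence $V/((1-a)(2a-1))$ has valuation exactly $1$, and $V\ne0$. ∎
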